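\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\idty}{\mathbf{1}}

\title{A short proof of the entropy growth of quasi-free states
on a quantum spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A measurable subset $K$ of the circle determines a shift-invariant
state on a quantum spin chain. Fannes, Haegeman and Mosonyi proved
that the entropy $S_N$ of $N$ consecutive spins grows at a rate
between $\log N$ and $(\log N)^2$ if $K$ is a finite union of
intervals, and that Cantor-like sets produce every growth exponent
$\alpha\in(0,1)$. We read off both results from one two-sided
inequality. It holds for every $K$ and needs little more than
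Parseval's identity. A short additional argument removes the spare
logarithm from both upper bounds, so that the exact orders are
$\log N$ and $N^\alpha$.
\end{abstract}

\section{Introduction}

A block of $N$ spins in a pure state of an infinite quantum chain is
usually entangled with its surroundings, and its von~Neumann entropy
$S_N$ measures by how much. Quasi-free states are among the few for
which the growth of $S_N$ can be determined rigorously. Those
considered here are labelled by a subset $K$ of the circle, the Fermi
sea, with measure $0<|K|<1$.

Fannes, Haegeman and Mosonyi~\cite{fhm} found that the growth depends
on how fragmented $K$ is. Their theorem has two parts. For a finite
union of intervals there are constants $c,C>0$ such that
\begin{equation} \label{eq:main1}
 c\log N\le S_N\le C(\log N)^2,\qquad N\ge2.
\end{equation}
For the symmetric Cantor-like set whose holes of generation $m$ have
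length $aq^m$, with $0<q<\frac12$,
\begin{equation} \label{eq:main2}
 \lim_{N\to\infty}\frac{\log S_N}{\log N}
 =\alpha:=\frac{\log2}{-\log q}.
\end{equation}

The proof in~\cite{fhm} compares $S_N$ with the variance of the
particle number and writes the latter as an integral against the
Fej\'er kernel. Four separate estimates follow. They use explicit
trigonometric series, a subadditivity property derived from operator
monotonicity, and an optimised splitting into scales. The same
integral underlies the extensions by Wolf~\cite{w} and by Farkas and
Zimbor\'as~\cite{fz1,fz2}. Gioev~\cite{g1,g2}, see also~\cite{gk},
treats regular and fractal sets together in the continuum. He converts
a two-sided power law for the $L^2$ modulus of continuity into one for
Fourier tails, and then estimates the variance region by region.

In this paper we show that, for every measurable $K$ and $N\ge1$,
\begin{equation} \label{eq:key}
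 \frac{J_N}{4\pi}\le S_N\le1+2J_N\log N,
 \qquad
 J_N:=\int_{1/N}^\infty\frac{dt}{t^2}\,|K\triangle(K+t)|,
\end{equation}
where $\triangle$ is the symmetric difference. Since $N$ enters $J_N$
only as a limit of integration, both~(\ref{eq:main1})
and~(\ref{eq:main2}) come down to integrating a power of $t$. We keep
two ideas of~\cite{fhm}, the comparison with the variance and the
counting of holes, and prove what we need of them. The other tools
just listed are not needed. They are replaced by a termwise comparison
of two positive series, which is a truncated form of Douglas'
classical formula for the $H^{1/2}$ norm~\cite{d} and is close in
spirit to the averaged moduli of continuity of~\cite{g2}.

Section~\ref{sec:states} fixes the notation and
Section~\ref{sec:asympt} proves~(\ref{eq:key}). The two parts of the
theorem follow in Sections~\ref{sec:finite} and~\ref{sec:infinite}.
Section~\ref{sec:sharp}, on which this proof does not depend, goes
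further and determines the order of $S_N$ in both cases. For finitely
many intervals the order $\log N$ is known, with its coefficient, from
Fisher-Hartwig asymptotics~\cite{jk,km}. For the Cantor-like sets the
upper bounds of~\cite{fhm,g1} are $N^\alpha\log N$, and we have not
found the bound $N^\alpha$ in the literature.

\section{Quasi-free states and their entropy} \label{sec:states}

Let $K$ be a measurable subset of $\T=\R/\Z$ and put
\begin{equation*}
 \hat\chi(n):=\int_K\!d\theta\,\e^{-2\pi in\theta},
 \qquad Q_{jk}:=\hat\chi(k-j),\qquad n,j,k\in\Z.
\end{equation*}
The operator $Q$ on $\ell^2(\Z)$ is unitarily equivalent to
multiplication by the characteristic function $\chi_K$, hence it is a
projector. It is the symbol of a pure quasi-free state on the
CAR~algebra. The Jordan-Wigner construction turns this into a
shift-invariant state on the spin chain with the same density matrices
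on intervals~\cite{ek}. Their entropy is~\cite{af}
\begin{equation} \label{eq:entropy}
 S_N=\Tr\tilde\eta(Q_N),\qquad
 \tilde\eta(x):=-x\log x-(1-x)\log(1-x),
\end{equation}
where $Q_N:=[Q_{jk}]_{j,k\in\Lambda}$ and
$\Lambda:=\{0,\dots,N-1\}$. This textbook formula is also the starting
point of~\cite{fhm}, and nothing else about the state will be used.

We write $f\asymp g$ if $f/g$ stays between two positive constants
that depend only on $K$.

\section{Entropy in terms of translations} \label{sec:asympt}

Both $S_N$ and $J_N$ will be compared with the variance
$V_N:=\Tr Q_N(\idty-Q_N)$.

\subsection{Quadratic bounds}

For $0\le x\le1$,
\begin{equation*}
 2x(1-x)\le\tilde\eta(x)\le\frac1N+2x(1-x)\log N.
\end{equation*}
Both sides come from $\log y\le y-1$. On the left, take $y=x$ and
$y=1-x$. On the right we may assume $0<x\le\frac12$ by symmetry. Then
$x\le2x(1-x)$ and
\begin{equation*}
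 \tilde\eta(x)-x\log N
 =x\log\frac1{Nx}+(1-x)\log\frac1{1-x}
 \le\Bigl(\frac1N-x\Bigr)+x=\frac1N.
\end{equation*}
Summing over the $N$ eigenvalues of $Q_N$ gives
\begin{equation} \label{eq:SV}
 2V_N\le S_N\le1+2V_N\log N.
\end{equation}

\subsection{Averaging over translations}

Let $B:=[Q_{jk}]_{j\in\Lambda,\,k\notin\Lambda}$. From $Q^2=Q$ we get
$Q_N(\idty-Q_N)=BB^*$. Exactly $\min\{|n|,N\}$ sites $j\in\Lambda$
have $j+n\notin\Lambda$, so
\begin{equation} \label{eq:V}
 V_N=\sum_{n\ne0}|\hat\chi(n)|^2\,\min\{|n|,N\}.
\end{equation}
This identity is standard, see e.g.~\cite{ly}. With~(\ref{eq:SV}) it
shows that $S_N>0$ whenever $0<|K|<1$, so that~(\ref{eq:main1}) only
has to be checked for large $N$.

Next, $\Delta(t):=|K\triangle(K+t)|$ is the squared $L^2$ distance
between $\chi_K$ and its translate. By Parseval's identity,
$\Delta(t)=4\sum_n|\hat\chi(n)|^2\sin^2\pi nt$, and therefore
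\begin{equation} \label{eq:J}
 J_N=\sum_{n\ne0}|\hat\chi(n)|^2\,w_{|n|},
 \qquad
 w_n:=4\int_{1/N}^\infty\frac{dt}{t^2}\,\sin^2\pi nt.
\end{equation}

We compare the weights in~(\ref{eq:V}) and~(\ref{eq:J}) for $n\ge1$.
Clearly $w_n\le4N$, and also
$w_n\le4\int_0^\infty dt\,\min\{\pi^2n^2,t^{-2}\}=8\pi n$. For a lower
bound, cut $[1/N,\infty)$ into intervals of length $1/n$. On each of
them $\sin^2\pi nt$ has mean $\frac12$, and $t^{-2}$ is at least as
large as anywhere on the next one. Hence
\begin{equation*}
 w_n\ge2\int_{1/N+1/n}^\infty\frac{dt}{t^2}
 =\frac2{1/N+1/n}\ge\min\{n,N\}.
\end{equation*}
Thus $V_N\le J_N\le8\pi V_N$. Together with~(\ref{eq:SV}), this
proves~(\ref{eq:key}).

\section{Finitely many intervals} \label{sec:finite}

Up to a null set, $K$ now consists of $M\ge1$ intervals of $\T$
separated by $M$ holes. If $t>0$ is smaller than all their lengths,
each endpoint contributes an interval of length $t$ to
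$K\triangle(K+t)$, so $\Delta(t)=2Mt$. For larger $t$ we use
$0\le\Delta\le1$. It follows that
\begin{equation*}
 J_N=2M\log N+\mathrm O(1),
\end{equation*}
and~(\ref{eq:key}) gives both inequalities in~(\ref{eq:main1}).

\section{Infinitely many intervals} \label{sec:infinite}

\subsection{The Cantor-like set}

We take the sets of~\cite{fhm}. Similar ones were constructed
independently by Gioev~\cite{g1}. Fix $0<q<\frac12$ and
$0<a<(1-2q)/q$, and let $K_0:=[0,1]$. To obtain $K_m$, delete a
central open hole of length $\ell_m:=aq^m$ from each of the $2^{m-1}$
intervals of $K_{m-1}$. The set $K:=\bigcap_mK_m$ has measure
$1-aq/(1-2q)>0$. The $2^n$ intervals of $K_n$ have length at most
$2^{-n}$. They contain congruent parts of $K$, each of measure
$2^{-n}|K|$.

As $K$ and $K+t$ have equal measure,
\begin{equation} \label{eq:holes}
 \Delta(t)=2\,|K\setminus(K+t)|=2\sum_I|K\cap(I+t)|,
\end{equation}
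where $I$ runs over all holes. Given $0<t\le\ell_1$, let $m$ be such
that $\ell_{m+1}<t\le\ell_m$. Since $q^{-\alpha}=2$, we have
$2^m\asymp t^{-\alpha}$. We show that $\Delta(t)\asymp2^mt$.

\subsection{Lower bound}

Choose $n$ with $2^{-n}\le t<2^{1-n}$. Then $n\ge m$, because
$t\le\ell_m<2^{1-m}$. Let $I$ be a hole of generation $m$, with right
endpoint $b$. Its translate $I+t$ covers $(b,b+t)$, and so it covers
the interior of the interval of $K_n$ that starts at $b$. Hence
$|K\cap(I+t)|\ge2^{-n}|K|\ge t|K|/2$. There are $2^{m-1}$ such holes,
and~(\ref{eq:holes}) gives
\begin{equation*}
 \Delta(t)\ge\tfrac12|K|\,2^mt.
\end{equation*}

\subsection{Upper bound}

The set $K\cap(I+t)$ lies in $(I+t)\setminus I$, so its measure is at
most $\min\{t,|I|\}$. We use $t$ for the first $m$ generations and
$|I|$ for the others:
\begin{equation*}
 \tfrac12\Delta(t)\le2^mt+\sum_{k>m}2^{k-1}\ell_k
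 =2^mt+\frac{2^m\ell_{m+1}}{1-2q}
 \le\frac{2-2q}{1-2q}\,2^mt.
\end{equation*}

The two bounds give $\Delta(t)\asymp t^{1-\alpha}$ on $(0,\ell_1]$.
The range $t>\ell_1$ contributes at most $1/\ell_1$ to $J_N$, so
$J_N\asymp N^\alpha$. By~(\ref{eq:key}),
\begin{equation} \label{eq:cantor}
 cN^\alpha\le S_N\le CN^\alpha\log N,\qquad N\ge2,
\end{equation}
which implies~(\ref{eq:main2}). Any prescribed $\alpha\in(0,1)$ is
obtained with $q=2^{-1/\alpha}$. This completes the proof of the
theorem of~\cite{fhm}.

\section{Removing the logarithm} \label{sec:sharp}

The spare factor $\log N$ in~(\ref{eq:main1}) and~(\ref{eq:cantor})
comes from~(\ref{eq:SV}). It can be avoided by treating the holes one
at a time and estimating the trace norm $\|B\|_1$ for each. Bounds on
the entropy by Schatten norms of $B$ are familiar~\cite{lss,ly}, and
so is the decomposition of a Hankel matrix into matrices of rank
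one~\cite{p}. In this section we display the dependence of $S_N$ and
$Q_N$ on the set.

\subsection{Subadditivity}

Let $R_1,R_2\ge0$ be matrices with $R_1+R_2\le\idty$. By
diagonalising, write $R_i=W_iW_i^*$ with $W_i^*W_i$ diagonal, and form
the block row $W:=(W_1\ W_2)$. Then $R_1+R_2=WW^*$ has the same
non-zero eigenvalues as $W^*W$, whose diagonal lists the eigenvalues
of $R_1$ and $R_2$. As $\tilde\eta$ is concave and $\tilde\eta(0)=0$,
Jensen's inequality gives
\begin{equation*}
 \Tr\tilde\eta(R_1+R_2)=\Tr\tilde\eta(W^*W)
 \le\sum_j\tilde\eta\bigl((W^*W)_{jj}\bigr)
 =\Tr\tilde\eta(R_1)+\Tr\tilde\eta(R_2).
\end{equation*}
This is the subadditivity of~\cite{fhm}, obtained here by the usual
argument for Rotfel'd's inequality~\cite{r}. For the sets of
Sections~\ref{sec:finite} and~\ref{sec:infinite} we have
$\idty-Q_N(K)=\sum_IQ_N(I)$, a convergent sum of $N\times N$ matrices
over the holes. Since $\tilde\eta$ is continuous and
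$\tilde\eta(1-x)=\tilde\eta(x)$,
\begin{equation} \label{eq:subadd}
 S_N(K)\le\sum_IS_N(I).
\end{equation}

\subsection{A single interval}

Translating $I$ conjugates $Q_N(I)$ by a diagonal unitary, so we take
$I=(-\ell/2,\ell/2)$ and let $B$ and $\hat\chi$ refer to this set.
For $1\le p<2$ there is a constant $C_p$ with
$\tilde\eta(x)\le C_p\,(x(1-x))^{p/2}$ on $[0,1]$, because the quotient
of the two functions tends to zero at both ends. In terms of the
singular values $s_j$ of $B$,
\begin{equation} \label{eq:schatten}
 S_N(I)\le C_p\sum_js_j^p\le C_p\|B\|_1^p.
\end{equation}

As $\hat\chi$ is even, the parts of $B$ to the left and to the right
of $\Lambda$ both equal, after relabelling, the Hankel matrix
$H:=[\hat\chi(j+k)]_{0\le j<N,\,k\ge1}$. By Cauchy's theorem, applied
to each entry,
\begin{equation*}
 H=\int_\Gamma\!d\theta\,
 \bigl[\e^{2\pi ij\theta}\,\e^{2\pi ik\theta}\bigr]_{0\le j<N,\,k\ge1},
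\end{equation*}
where $\Gamma$ is the broken line from $-\ell/2$ through $i\ell/2$ to
$\ell/2$. The integrand has rank one. At height
$y=\mathrm{Im}\,\theta>0$ its trace norm is
\begin{equation*}
 \Bigl(\sum_{j=0}^{N-1}\e^{-4\pi jy}
 \sum_{k=1}^\infty\e^{-4\pi ky}\Bigr)^{1/2}
 =\frac{\sqrt{1-\e^{-4\pi Ny}}}{2\sinh2\pi y}
 \le\frac{\min\{1,\sqrt{4\pi Ny}\}}{4\pi y}.
\end{equation*}
On both legs of $\Gamma$ we have $|d\theta|=\sqrt2\,|dy|$. The triangle
inequality and the substitution $u=4\pi Ny$ now yield
\begin{equation} \label{eq:F}
 \|B\|_1\le2\|H\|_1\le F(N\ell),\qquad
 F(x):=\frac{\sqrt2}{\pi}\int_0^{2\pi x}\frac{du}{u}\,\min\{1,\sqrt u\}.
\end{equation}
The function $F$ is increasing. It is $\mathrm O(\sqrt x)$ as $x\to0$
and $\mathrm O(\log x)$ as $x\to\infty$.

\subsection{Exact orders}

Equations~(\ref{eq:subadd}), (\ref{eq:schatten}) and~(\ref{eq:F})
combine to
\begin{equation*}
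 S_N(K)\le C_p\sum_IF(N|I|)^p,\qquad1\le p<2.
\end{equation*}
With finitely many holes, $p=1$ gives $S_N=\mathrm O(\log N)$.

For the Cantor-like set, take $p\in[1,2)$ with $p>2\alpha$, and let $n$
be the integer with $2^n\le N^\alpha<2^{n+1}$. Then
$N\ell_m\le aq^{m-n-1}$, and with $k=m-n-1$,
\begin{equation*}
 S_N(K)\le C_p\sum_{m\ge1}2^{m-1}F(N\ell_m)^p
 \le C_p\,N^\alpha\sum_{k\in\Z}2^kF(aq^k)^p.
\end{equation*}
The last series does not depend on $N$. It converges, since its terms
are $\mathrm O(2^k|k|^p)$ as $k\to-\infty$ and
$\mathrm O((2q^{p/2})^k)$ as $k\to+\infty$, where
$2q^{p/2}<2q^\alpha=1$.

These upper bounds match the lower bounds in~(\ref{eq:main1})
and~(\ref{eq:cantor}). For $N\ge2$ we therefore have
\begin{equation*}
 S_N\asymp
 \begin{cases}
  \log N&\text{for a finite union of intervals with }0<|K|<1,\\
  N^\alpha&\text{for the Cantor-like set with }q=2^{-1/\alpha}.
 \end{cases}
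\end{equation*}

\end{document}
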